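\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\diag{\operatorname{diag}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\oR{\overline{\mathbb R}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cW{{\mathcal W}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Passive energy-dependent equations]{Inverse spectral problems for Sturm--Liouville equations with arbitrary passive energy dependence}
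\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-y''=\lambda N(x,\lambda)y$ on a finite interval, where $N$ is a distribution in~$x$ and an arbitrary Herglotz function of~$\lambda$. We prove that a symmetric matrix function $M$ is the Weyl matrix of such an equation if and only if $(M-M_0)/\lambda$ and $(\log M_{12})/\lambda$ are Herglotz functions, $M_0$ being the Weyl matrix for $N=0$. Under a non-degeneracy assumption involving no smoothness in~$x$, we also prove that $M$ determines $N$ among all passive coefficients if and only if the medium is lossless, that is, if and only if its resonance measure is singular.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a Sturm--Liouville equation whose dependence on the energy is itself unknown. The equation is
\begin{equation}\label{eq:main}
    -y''=\la N(x,\la)\,y,\qquad 0\le x\le 1,
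\end{equation}
and the only restriction on the dependence on $\la$ is \emph{passivity}: $N$ is analytic and $\Im N\ge0$ for $\Im\la>0$. Thus
\begin{equation}\label{eq:N}
    N(\cdot,\la)=-2p+\int_{\oR}k(\la,t)\,\mu(\cdot,dt),
    \qquad k(\la,t):=\frac{1+t\la}{t-\la},
\end{equation}
where $\oR=\bR\cup\{\infty\}$, $k(\la,\infty)=\la$, $p$ is a real distribution of class $W_2^{-1}$, and $\mu$ is a nonnegative measure in the two variables $x$ and~$t$.

One may think of $\mu$ as a distribution of oscillators attached to a string, $x$ being the position and $t$ the resonance frequency; cf.~\cite{FS}. For $\mu=dx\otimes\delta_\infty$ one obtains the quadratic pencil $-y''+2\la py=\la^2y$, which goes back to the Klein--Gordon equation. The choice $N=\la+ia(x)$ with $a\ge0$ gives a damped string. In optics, $N/\la$ is the permittivity of a layered non-magnetic medium, and \eqref{eq:N} is the Kramers--Kronig relation.

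Inverse problems for the quadratic pencil originate in the work of M.~Jaulent and C.~Jean~\cite{JJ} and of M.~Gasymov and G.~Guseinov~\cite{GG}. R.~Hryniv and N.~Pronska~\cite{HP} treated the equation
\begin{equation}\label{eq:HP}
    -y''+qy+2\la py=\la^2y
\end{equation}
with real $p\in L_2$ and $q\in W_2^{-1}$, assuming the Dirichlet operator $-d^2/dx^2+q$ to be positive. They characterized its spectral data, proved uniqueness, and gave an algorithm. For complex potentials see~\cite{BY,BG}. J.~Eckhardt and A.~Kostenko~\cite{EK} extended M.~Krein's theorem on strings~\cite{KK} to the equations $-y''=(\la\omega+\la^2\upsilon)y$ with a distribution $\omega$ and a measure~$\upsilon$; on a compact interval, this is the case where $\mu$ is concentrated at $t=\infty$. Their proof rests on L.~de~Branges' theory of entire functions~\cite{dB}.

Much less is known beyond quadratic dependence. There are results for particular rational laws, such as the first order systems of~\cite{Sa} and the Hain--L\"ust operators~\cite{BMNW}. For general passive layers, the Herglotz property of the boundary response is known~\cite{CWM}, and logarithms of scattering coefficients are used to derive bounds on absorbers~\cite{Ro}. J.~Skaar and M.~Haakestad~\cite{SH} showed that reflection data in a frequency band need not determine a dispersive layered medium. We know of no earlier description of the data for~\eqref{eq:main}, and of no uniqueness theorem in which the dispersion law is arbitrary.

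We address both questions. We describe the Weyl matrices of \emph{all} equations \eqref{eq:main}--\eqref{eq:N} by two explicit conditions. We then show that a non-degenerate medium is determined by its Weyl matrix exactly when it is lossless. In that case a function of two variables is recovered from functions of one variable, even if the resonances are dense on the real line or form a singular continuous measure. The solutions of~\eqref{eq:main} may then admit no continuation in $\la$ across the real axis, so that the theory of entire functions is unavailable. Our uniqueness proof uses a sliding argument in the half-plane instead.

The results are stated in Section~\ref{sec:pre}. Section~\ref{sec:dir} deals with the direct problem and Section~\ref{sec:lad} with rational data. Existence is proved in Section~\ref{sec:ex} and uniqueness in Section~\ref{sec:un}. Section~\ref{sec:alg} contains the reconstruction procedure and examples.

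\emph{Notations.} A \emph{Herglotz function} is an analytic scalar or matrix function $f$ on the upper half-plane $\bC_+$ with $\Im f\ge0$. We recall~\cite{GT} that it has a unique representation $f=b+\int_{\oR}k(\cdot,t)\,d\tau(t)$ with $b=b^*$ and a finite measure $\tau\ge0$, which we call the measure of~$f$. The limits $f(t):=f(t+i0)$ exist a.e., and the absolutely continuous part of $\tau$ has density $\Im f(t)/(\pi(1+t^2))$. We denote by $\cG$ the set of functions $\la g(\la)$ with $g$ a scalar Herglotz function, and by $d(t,t')=|t-t'|(1+t^2)^{-1/2}(1+t'^2)^{-1/2}$ the chordal distance on~$\oR$.

\section{Preliminaries and main results}\label{sec:pre}

Let $\cP$ be the set of pairs $(p,\mu)$ in which $p\in W_2^{-1}(\bR)$ is real and supported in $[0,1]$ and $\mu$ is a finite nonnegative Borel measure on $[0,1]\times\oR$. We regard \eqref{eq:main} as an equation in distributions on the whole line for $y\in W^1_{2,\mathrm{loc}}(\bR)$. Its solutions are affine outside $[0,1]$, so that $y'(0-)$ and $y'(1+)$ are well defined.

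Let $r\in L_{2,\mathrm{loc}}$ be the primitive of $2p$ that vanishes for $x<0$, and set
\[
    \rho(x):=\int_0^xr(\xi)\,d\xi,\qquad \hat\mu:=\mu+r^2dx\otimes\delta_\infty .
\]
For $x>0$, the substitution $y=e^{\la\rho}u$ turns \eqref{eq:main} into the Volterra equation
\begin{equation}\label{eq:Vol}
    e^{2\la\rho(x)}u'(x)=y'(0-)-\la\int_{[0,x)\times\oR}k(\la,t)\,e^{2\la\rho(\xi)}u(\xi)\,d\hat\mu(\xi,t).
\end{equation}
Hence there is exactly one solution with given $y(0)$ and $y'(0-)$, and it is analytic in $\la\in\bC_+$. We say that a sequence in $\cP$ \emph{converges} to $(p,\mu)$ if the corresponding functions $\rho_l$ tend to $\rho$ locally uniformly and the measures $\hat\mu_l$ tend to $\hat\mu$ vaguely.

By Lemma~\ref{lem:cur} below, the Dirichlet problem has no eigenvalues in~$\bC_+$. This justifies the following definition.

\begin{definition}
The \emph{Weyl matrix} of $(p,\mu)\in\cP$ is the function $M$ on $\bC_+$ such that
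\[
    \binom{y'(0-)}{-y'(1+)}=M(\la)\binom{y(0)}{y(1)}
\]
for all solutions $y$ of~\eqref{eq:main}. The set of all Weyl matrices is denoted by~$\cW$.
\end{definition}

For $N=0$ the Weyl matrix equals
\[
    M_0:=\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.
\]
For a quadratic pencil, the poles and residues of $M_{11}$ are given by the Dirichlet eigenvalues and norming constants. In the class $\cP$ the whole matrix has to be used, since any entry $M_{11}$ can also be produced by coefficients concentrated at the single point $x=0$.

The uniqueness question will be answered under the following assumption.
\begin{itemize}
\item[(B)] $p\in L_1(0,1)$ and $d\mu=w(x,t)\,dx\,d\sigma(t)$. Here $\sigma$ is a nonzero finite measure on $\oR$ with $\sigma(\{0\})=0$, and $w$ is a Borel function on $[0,1]\times\oR$ such that, for some $C_0\ge1$,
\[
    C_0^{-1}\le w\le C_0,\qquad |w(x,t)-w(x,t')|\le C_0\,d(t,t').
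\]
\end{itemize}
We call $\sigma$ the \emph{resonance measure}. It is singular exactly when $N(\cdot,t)$ is real for almost all real~$t$, i.e., when the medium is lossless. An atom of $\sigma$ at zero would add a $\la$-independent potential, which Liouville transformations can alter.

\begin{remark}
Equation~\eqref{eq:HP} is included. Under the assumptions of~\cite{HP}, the equation $-\varphi''+q\varphi=0$ has a solution that is positive on $[0,1]$, see \cite[Lemma~3.1]{HP}. Normalize it by $\int_0^1\varphi^{-2}=1$, and take $y/\varphi$ as the new unknown and $\int_0^x\varphi^{-2}$ as the new variable. This gives \eqref{eq:main} with $N=\varphi^4(\la-2p)$, and (B) holds with $\sigma=\delta_\infty$.
\end{remark}

\begin{theorem}\label{thm:un}
Let $(p,\mu)\in\cP$ satisfy \textup{(B)}.
\begin{enumerate}
\item[(i)] If $\sigma$ is singular with respect to the Lebesgue measure, then no other pair in $\cP$ has the same Weyl matrix.
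\item[(ii)] If $\sigma$ is not singular, then uncountably many pairs in $\cP$ have the same Weyl matrix.
\end{enumerate}
\end{theorem}

We stress that nothing is assumed of the competing pair in~(i). It need not satisfy (B), be lossless, or have the same resonances. The description of the data requires no assumption like (B) at all.

\begin{definition}\label{def:adm}
A $2\times2$ matrix function $M$ on $\bC_+$ with $M_{12}=M_{21}$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $(M(\la)-M_0)/\la$ is a Herglotz function;
\item[(ii)] $M_{12}(\la)=e^{\la g(\la)}$ for some Herglotz function~$g$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ex}
A matrix function is the Weyl matrix of some $(p,\mu)\in\cP$ if and only if it is admissible.
\end{theorem}

Condition (i) is the familiar consequence of passivity, and it does not imply~(ii). For instance, $M=\frac{2-2\la}{2-\la}M_0$ satisfies (i) but not (ii), although $M_{12}$ has no zeros in~$\bC_+$.

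\section{Properties of the Weyl matrix}\label{sec:dir}

The \emph{current} of a solution $y$ is $j_y:=\Im(y'\bar y/\la)$.

\begin{lemma}\label{lem:cur}
For $\la\in\bC_+$, the current is nonincreasing, and both its one-sided limits vanish at every zero of~$y$. A nontrivial solution has at most one zero.
\end{lemma}

\begin{proof}
In the sense of distributions,
\begin{equation}\label{eq:cur}
    j_y'=-\frac{\Im\la}{|\la|^2}\,|y'|^2-|y|^2\Im N\le0 .
\end{equation}
If $y(x_0)=0$ and $\Delta=(x_0-\eps,x_0+\eps)$, then
$\int_\Delta|y'y|\le2\eps\int_\Delta|y'|^2=o(\eps)$, whence $j_y(x_0\pm)=0$. Between two zeros the current vanishes identically, and then $y'=0$ there by~\eqref{eq:cur}.
\end{proof}

\begin{proposition}\label{pro:nec}
Every Weyl matrix is admissible.
\end{proposition}

\begin{proof}
Symmetry follows from the constancy of the Wronskian. By \eqref{eq:cur} and the Cauchy--Schwarz inequality,
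\[
    j_y(0-)-j_y(x+)\ge\frac{\Im\la}{|\la|^2}\,\frac{|y(x)-y(0)|^2}{x},\qquad 0<x\le1 .
\]
For $x=1$ this is condition~(i). Next let $s$ be the solution with $s(0)=0$ and $s'(0-)=1$, so that $M_{12}=1/s(1)$. For $y=s$ the inequality reads $\Im\la^{-1}(s'/s-1/x)\le0$ a.e. By \eqref{eq:Vol}, $s(x)/x\to1$ as $x\to0+$. The continuous branch of $\log(s(x)/x)$ that vanishes at $x=0$ is analytic in $\la$, and we conclude that $g:=-\la^{-1}\log s(1)$ is a Herglotz function.
\end{proof}

\begin{lemma}\label{lem:cl}
Suppose that the Weyl matrices of $(p_l,\mu_l)\in\cP$ converge pointwise to a function $M$ with $M_{12}(i)\ne0$. Then $(p_l,\mu_l)$ has a subsequence convergent in $\cP$, and the limit of every such subsequence has Weyl matrix~$M$.
\end{lemma}

\begin{proof}
We first obtain bounds, omitting the index~$l$. Let $\mathbf y=(y_1,y_2)$ consist of the solutions for $\la=i$ with $\mathbf y(0)=(1,0)$ and $\mathbf y(1)=(0,1)$. By~\eqref{eq:cur},
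\[
    \int_0^1|\mathbf y'|^2dx+\int|\mathbf y|^2d\mu=-\Re\tr M(i).
\]
The Wronskian of $y_1$ and $y_2$ is $M_{12}(i)$. Hence $|\mathbf y||\mathbf y'|\ge|M_{12}(i)|$ and $|(\log|\mathbf y|)'|\le|\mathbf y'|^2/|M_{12}(i)|$. Thus $|\mathbf y|$ and $1/|\mathbf y|$ are bounded on $[0,1]$ uniformly in~$l$, and so is the mass of~$\mu$. Test the equation for $y_m$ on $[0,1]$ against $f\bar y_m/|\mathbf y|^2$ and add over $m=1,2$. This gives $|\langle p,f\rangle|\le C\|f\|_{W_2^1(0,1)}$, so that the functions $r_l$ are bounded in $L_2(0,2)$. They are constant for $x>1$.

Along a subsequence, therefore, $r_l\to r$ weakly in $L_{2,\mathrm{loc}}$, $\rho_l\to\rho$ locally uniformly, and $\hat\mu_l\to\hat\mu$ vaguely. The measure $\mu:=\hat\mu-r^2dx\otimes\delta_\infty$ is nonnegative by weak lower semicontinuity and vanishes for $x\notin[0,1]$. Hence $(r'/2,\mu)\in\cP$ is the limit of the subsequence.

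Along any convergent sequence, the solutions of \eqref{eq:Vol} with fixed $\la$ and fixed initial data are locally uniformly Lipschitz by Gronwall's inequality. Each of their limit points solves the limiting equation. Thus the solutions converge locally uniformly, and the Weyl matrices converge as well.
\end{proof}

\begin{remark}\label{rem:op}
Two elementary operations will be used. First, if $M\in\cW$ and $F_1,F_2\in\cG$, then $M+\diag(F_1,F_2)\in\cW$: it suffices to add $\la^{-1}(F_1\delta_0+F_2\delta_1)$ to~$N$. Second, an affine change of variable carries equations on $[0,1]$ to equations on $[x_0,1]$ and divides the Weyl matrix by $1-x_0$. Since $M_{12}\ne0$, knowing $M$ is the same as knowing the map $(y(0),y'(0-))\mapsto(y(1),y'(1+))$. Such maps are composed when equations on adjacent intervals are joined.
\end{remark}

\section{Ladder equations}\label{sec:lad}

We call \eqref{eq:main} a \emph{ladder} if its coefficients are concentrated at finitely many points~$x$. For data even in $\la$, the next statement is in essence T.~Fujisawa's criterion for ladder filters~\cite{Fu}. The proof adapts the zero shifting method of circuit synthesis.

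\begin{proposition}\label{pro:lad}
Let $M$ be symmetric and satisfy condition \textup{(i)} of Definition~\ref{def:adm}, and let
\begin{equation}\label{eq:prod}
    M_{12}(\la)=\prod_{j=1}^d\frac{1-\beta_j\la}{1-\al_j\la},
    \qquad \al_j,\beta_j\in\bR,\quad 0<\beta_j/\al_j\le1 .
\end{equation}
Then $M$ is the Weyl matrix of a ladder.
\end{proposition}

\begin{proof}
We use induction on~$d$. For $d=0$ the claim follows from Remark~\ref{rem:op}. A factor with $\al_j=\beta_j$ can be dropped, and two factors with $\al_j=\beta_m$ merge into one of the same kind. We may thus assume that there is no cancellation. Then the $\al_j$ are distinct, since the poles of a Herglotz function are simple.

The measure of $(M-M_0)/\la$ is diagonal away from the points $1/\al_j$. Its atom at $1/\al_j$ is the sum of a nonnegative diagonal matrix and a nonnegative matrix of rank one. Also, $M_{12}$ is bounded at infinity. Put $z=1/\la$. By Remark~\ref{rem:op}, it suffices to treat
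\begin{equation}\label{eq:rat}
    M=M_0+\sum_{j=1}^d\frac{\al_jR_j}{z-\al_j},\qquad R_j\ge0,
\end{equation}
where the $R_j$ are real, have rank one, and $c_j:=(R_j)_{11}>0$. Conversely, every function of the form \eqref{eq:rat} satisfies condition~(i).

Set $m:=M_{11}$ and $v:=(M_{11},M_{21})^{\mathrm t}$. A direct computation shows that an empty interval $(0,x)$ followed by an equation on $[x,1]$ with Weyl matrix
\[
    M^x:=M-\frac{x\,vv^{\mathrm t}}{1+xm}
        =\frac1{1+xm}\begin{pmatrix}m&M_{12}\\M_{12}&M_{22}+x\det M\end{pmatrix}
\]
has Weyl matrix~$M$. With $x_0:=(1+\sum c_j)^{-1}<1$, we have
\[
    G(z):=\frac{1+xm}{z}=\frac{1-x/x_0}{z}+\sum_{j=1}^d\frac{xc_j}{z-\al_j}.
\]
For $0<x<x_0$, the function $G$ decreases between its $d+1$ poles, so its $d$ zeros are real and interlace with them. Let $\al_j(x)$ be the zero adjacent to $\al_j$ on the side of the origin. Then
\[
    1+xm=(1-x)\prod_{j=1}^d\frac{z-\al_j(x)}{z-\al_j},\qquad
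    (1-x)M^x_{12}=\prod_{j=1}^d\frac{z-\beta_j}{z-\al_j(x)} .
\]
Since $R_j$ has rank one, $\det M$ has at most a simple pole at $\al_j$, and $M^x$ is regular there. The residue of $M^x$ at $z=\al_j(x)$ is $-x\,vv^{\mathrm t}/(zG'(z))$, which is $\al_j(x)$ times a nonnegative matrix. At $z=\infty$ we have $M^x=M_0/(1-x)$. Therefore $(1-x)M^x$ is again of the form~\eqref{eq:rat}.

As $x\to0$, each $\al_j(x)$ tends to $\al_j$. As $x\to x_0$, one of them tends to zero. Hence there is a first $x\in(0,x_0)$ for which $\al_j(x)=\beta_j$ for some~$j$. For this $x$, the induction hypothesis applies to $(1-x)M^x$, and Remark~\ref{rem:op} completes the proof.
\end{proof}

\section{Reconstruction of the equation: Existence}\label{sec:ex}

We prove Theorem~\ref{thm:ex} by approximating $M_{12}$ with products~\eqref{eq:prod}. The difficulty is to keep condition~(i), and this requires control of a total variation.

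Suppose that $h\in\cG$ and that $(e^h-1)/\la$ is a difference of two Herglotz functions; we then denote its signed measure by~$\tau_h$. We call such an $h$ \emph{good} if every admissible $M$ with $M_{12}=e^h$ belongs to~$\cW$.

\begin{lemma}\label{lem:TV}
Let $h_l$ be good and tend pointwise to $h\in\cG$. If $\tau_h$ exists and $\limsup\|\tau_{h_l}\|\le\|\tau_h\|$, then $h$ is good.
\end{lemma}

\begin{proof}
The measures $\tau_{h_l}$ tend weakly to $\tau_h$. Every weak limit point of $|\tau_{h_l}|$ dominates $|\tau_h|$ and has no greater mass, so $|\tau_{h_l}|\to|\tau_h|$ weakly. For a positive function $\omega$, let $M^{h,\omega}$ be the admissible matrix with off-diagonal entry $e^h$ for which $(M^{h,\omega}-M_0)/\la$ has measure
\[
    \begin{pmatrix}\omega|\tau_h|&\tau_h\\ \tau_h&\omega^{-1}|\tau_h|\end{pmatrix}
\]
and zero constants on the diagonal. If $\omega$ is continuous on $\oR$, then $M^{h_l,\omega}\to M^{h,\omega}$, and $M^{h,\omega}\in\cW$ by Lemma~\ref{lem:cl}. A second approximation extends this to all $\omega$ with $\omega^{\pm1}\in L_1(|\tau_h|)$.

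Now let $M$ be admissible with $M_{12}=e^h$, and let $\Sigma\ge0$ be the measure of $(M-M_0)/\la$. Take for $\omega$ the density of the absolutely continuous part of $\Sigma_{11}$ with respect to $|\tau_h|$. Then $\Sigma_{22}\ge\omega^{-1}|\tau_h|$, so that $M-M^{h,\omega}$ is diagonal with entries in~$\cG$. It remains to use Remark~\ref{rem:op}.
\end{proof}

\begin{lemma}\label{lem:good}
If $h\in\cG$ and $\Re h$ is bounded above, then $h$ is good.
\end{lemma}

\begin{proof}
Write $h=\la g=A+iB$ and $\la=|\la|e^{i\theta}$. Then
\[
    |\la|\Im\frac{e^h-1}{\la}=e^A\sin(B-\theta)+\sin\theta,\qquad
    |\la|\Im g=B\cos\theta-A\sin\theta .
\]
As $e^A$ and $Ae^A$ are bounded, it follows that $|\Im((e^h-1)/\la)|\le C\Im(g-1/\la)$. Thus $\tau_h$ exists. Put
\[
    h(0):=\lim_{\eps\to0+}h(i\eps)\le0,\qquad n_h(t):=\pi^{-1}\sgn t\,\Im h(t)\ge0 .
\]
Since $(e^h-1)/\la$ is bounded away from the origin,
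\[
    d\tau_h=\frac{\Im e^{h(t)}}{\pi t(1+t^2)}\,dt+(1-e^{h(0)})\,\delta_0,
    \qquad |\Im e^{h(t)}|\le Cn_h(t).
\]
Suppose that $h_l\in\cG$ have real parts bounded above uniformly, that $h_l\to h$ in $\bC_+$, at $0$, and a.e.\ on $\bR$, and that $n_{h_l}\to n_h$ in $L_1(|t|^{-1}(1+t^2)^{-1}dt)$. Then $\|\tau_{h_l}-\tau_h\|\to0$ by dominated convergence, and by Lemma~\ref{lem:TV} it suffices to show that the $h_l$ are good. In Steps 1--3 we simplify $h$ by approximations of this kind.

\underline{Step 1.} The functions $h/(1-\eps h)=\la/(1/g-\eps\la)$ belong to~$\cG$. For small $\eps$ we have $|1-\eps h|\ge\frac12$, so each of them is bounded, and they approximate $h$ as required. We may thus assume $h$ bounded. Then $g=O(1/|\la|)$, and with $n=n_h$ we get
\begin{equation}\label{eq:hn}
    h(\la)=h(0)+\la\int_\bR\frac{n(t)\,dt}{|t|(t-\la)},\qquad \int_\bR\frac{n(t)}{|t|}\,dt<\infty .
\end{equation}

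\underline{Step 2.} Replace $h$ by $\int h(a\la)\varphi_l(a)\,da$, where $\varphi_l\ge0$ is a smooth approximate identity at $a=1$. We may thus assume that $n$ is smooth on $\bR\setminus\{0\}$ and that $n(t)$ and $tn'(t)$ are bounded. By \eqref{eq:hn}, $n$ then tends to zero at $0$ and at infinity.

\underline{Step 3.} For $\eps\le\frac14$, let $\vartheta_\eps$ equal $j$ on $[j-\eps,j+\eps]$ for every integer $j$ and interpolate linearly in between. Replace $n$ by $\vartheta_\eps(n)\le2n$ in~\eqref{eq:hn}. By scaling to $|\la|=1$, the integral term in \eqref{eq:hn} is bounded by
\[
    C\Bigl(\int_\bR\frac{n(t)}{|t|}\,dt+\sup n+\sup|tn'|\Bigr).
\]
Hence the new functions are bounded uniformly in $\eps$. They converge to $h$ on $\bR\setminus\{0\}$ too, because $\vartheta_\eps(n)\to n$ locally in a H\"older norm. We may thus assume that $n$ is Lipschitz, has compact support in $\bR\setminus\{0\}$, and that each point has a neighbourhood on which $j\le n\le j+1$ for some integer~$j$.

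\underline{Step 4.} Let $n_l(t):=\lfloor n(t)+\{lt\}\rfloor$, the braces denoting the fractional part. For large $l$, this is a step function with values between $\lfloor n\rfloor$ and $\lceil n\rceil$, and $n_l\to n$ weakly. Define $h_l\in\cG$ by
\[
    h_l(\la):=\log\frac{1-l\la}{1-le^{-h(0)}\la}+\la\int_\bR\frac{n_l(t)\,dt}{|t|(t-\la)} .
\]
The indicator of an interval with endpoints $a$ and $b$, where $b/a>1$, contributes to $e^{h_l}$ the factor $(1-\la/b)/(1-\la/a)$. So $e^{h_l}$ has the form \eqref{eq:prod}. Its poles are simple, since $n_l$ has unit jumps, and $h_l$ is good by Proposition~\ref{pro:lad}.

We have $h_l\to h$ locally uniformly in $\bC_+$, with $|(e^{h_l}-1)/\la|\le C(\Im\la)^{-C}$ on bounded sets. Under such a bound the boundary values converge as distributions \cite[Sec.~3.1]{Ho}. Hence $\tau_{h_l}\to\tau_h$ as distributions, and all these measures are supported in one compact subset of~$\bR$.

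Consider an interval in $\bR\setminus\{0\}$ on which $j\le n\le j+1$. There the sign of $e^{h_l}$ is $(-1)^{n_l}$, and the poles are the points at which $n_l$ jumps from $j$ to $j+1$ as $|t|$ increases. All residues in the interval therefore have the same sign, independent of~$l$. Near the origin, $\tau_{h_l}$ has at most one atom, which is positive. Thus, for a suitable smooth partition of unity $(\varphi_m)$ and fixed signs $\epsilon_m$,
\[
    \|\tau_{h_l}\|=\sum_m\epsilon_m\int\varphi_m\,d\tau_{h_l}
    \to\sum_m\epsilon_m\int\varphi_m\,d\tau_h\le\|\tau_h\| .
\]
Lemma~\ref{lem:TV} shows that $h$ is good.
\end{proof}

It remains to make $M_{12}$ bounded. To this end we attach to both ends a weak absorber, tuned to $M$, and a short empty interval.

\begin{lemma}\label{lem:abs}
Every admissible $M$ is a pointwise limit of admissible functions whose off-diagonal entries are bounded in~$\bC_+$.
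\end{lemma}

\begin{proof}
The half-plane $\Pi_\la:=\{\zeta\mid\Im(\zeta/\la)\ge0\}$ contains all negative numbers and no positive ones. It contains the eigenvalues of $M(\la)$, since $M/\la$ is a Herglotz function. For $\zeta\notin[\frac12,\infty)$, put
\[
    \varphi(\zeta):=-\frac{\omega}{1+\omega},\qquad \omega:=(\tfrac12-\zeta)^{1/2},\quad\Re\omega>0 .
\]
Then $|\varphi|\le1$. Also $\varphi(\Pi_\la)\subset\Pi_\la$, because $\arg(-\varphi)$ lies between $0$ and $\arg\omega^2$. If $\zeta\in\Pi_\la$ is close to $1$, then $\la/|\la|$ is close to $\sgn\Im\zeta$, while $\Im\varphi(\zeta)$ is close to $\frac{\sqrt2}3\sgn\Im\zeta$. Hence there is an absolute constant $r_0>0$ such that
\begin{equation}\label{eq:r0}
    |\la|\Im(\varphi(\zeta)/\la)\ge\tfrac13\qquad\text{for }\zeta\in\Pi_\la,\ |\zeta-1|<r_0 .
\end{equation}
For small $\eps>0$, set $F:=\tr\varphi(\eps M)\in\cG$ and
\[
    \widehat M:=M+\eps FI,\qquad M^\eps:=(1+2\eps)\widehat M(I-\eps\widehat M)^{-1}.
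\]
Since $|F|\le2$, we have $M^\eps\to M$ as $\eps\to0$.

If $K$ is a matrix Herglotz function, then $I-\la K$ is invertible and $K(I-\la K)^{-1}$ is a Herglotz function, since
\[
    \Im(Kf,f-\la Kf)=\Im(Kf,f)+\Im\la\,|Kf|^2 .
\]
Take $S:=(I-\eps M_0)^{1/2}$ and $K:=\eps S^{-1}(\widehat M-M_0)S^{-1}/\la$. Then $I-\eps\widehat M=S(I-\la K)S$ and $\det S^2=1+2\eps$, whence
\begin{gather*}
    \frac{M^\eps-M_0}{\la}=\frac{1+2\eps}{\eps}\,S^{-1}K(I-\la K)^{-1}S^{-1},\\
    M^\eps_{12}=\frac{M_{12}}{\det(I-\la K)}
      =M_{12}\exp\Bigl(\la\int_0^1\tr K(I-\theta\la K)^{-1}d\theta\Bigr).
\end{gather*}
So $M^\eps$ is admissible.

The eigenvalues of $\eps\widehat M-I$ are $\zeta-1+\eps^2F$, where $\zeta$ is an eigenvalue of $\eps M$. Their moduli are at least $r_0-2\eps^2$ if $|\zeta-1|\ge r_0$, and at least $\eps^2/3$ otherwise, by~\eqref{eq:r0}. The matrix $\la(I-\eps\widehat M)^{-1}$ has nonnegative imaginary part. As its triangular form shows, the norm of such a $2\times2$ matrix is at most three times its spectral radius. Therefore $(I-\eps\widehat M)^{-1}$ is bounded in $\bC_+$, and so is~$M^\eps$.
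\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Necessity is Proposition~\ref{pro:nec}. If $M$ is admissible, then the matrices $M^\eps$ of Lemma~\ref{lem:abs} lie in $\cW$ by Lemma~\ref{lem:good}, and $M\in\cW$ by Lemma~\ref{lem:cl}.
\end{proof}

\section{Reconstruction of the equation: Uniqueness}\label{sec:un}

Throughout this section $(p,\mu)$ satisfies (B), and
\[
    \chi(\la):=\frac1\la\int_{\oR}k(\la,t)\,d\sigma(t),\qquad W(x,\la):=\la N(x,\la).
\]
Suppose that $\chi$ has a finite boundary value at $t\ne0$. For $\la=t+i\eps$ with $\eps\le1$, we have $|k(\la,t')|\,d(t,t')\le\sqrt2$ for all $t'$. By the Lipschitz condition, $W(\cdot,t+i\eps)$ therefore converges in $L_1(0,1)$ to
\begin{equation}\label{eq:W}
    W(x,t)=t^2\chi(t)\,w(x,t)+t\,b(x,t).
\end{equation}
Here $b$ is real and $|b(x,t)|\le b_0(x)$ for a fixed $b_0\in L_1(0,1)$. The solutions converge accordingly to those of $-y''=W(x,t)y$.

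\begin{proof}[Proof of Theorem~\ref{thm:un}\,\textup{(ii)}]
On a set of positive measure, $\Im(t\chi(t))>0$. For such $t$, \eqref{eq:cur} and \eqref{eq:W} give
\[
    j_y(0)-j_y(1)=\Im(t\chi(t))\int_0^1w(x,t)|y|^2dx>0
\]
for every nontrivial solution. Hence $t$ is not a Dirichlet eigenvalue, and $\Im((M(t)-M_0)/t)$ is positive definite. Consequently $M-\diag(F,0)$ is admissible for some $F\in\cG$ such that $F/\la$ has a nonzero measure. Realize this matrix by Theorem~\ref{thm:ex} and add $\la^{-1}F\delta_0$ to its coefficient. The resulting equation has Weyl matrix $M$, and its measure charges $\{0\}\times\oR$.

The same construction applies on $[x_0,1]$ for each $x_0\in(0,1)$. It gives a pair with Weyl matrix $M$ that agrees with $(p,\mu)$ for $x<x_0$ and charges $\{x_0\}\times\oR$. These pairs are all different.
\end{proof}

From now on $\sigma$ is singular. We only consider those $t\ne0$ for which $\chi(t)$ is finite and real; they form a set of full measure. For such $t$ the current of any solution is constant.

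For any pair in $\cP$, let $\psi_\pm$ be the solutions with
\[
    \psi_-(0)=\psi_+(1)=1,\qquad \psi_-'(0-)=-\psi_+'(1+)=1-i\la .
\]
By Lemma~\ref{lem:cur}, $\pm j_{\psi_\pm}\ge1$ on $[0,1]$, so that $\psi_\pm$ do not vanish there. Put
\[
    \gamma:=\frac{\psi_+}{\psi_-},\qquad
    \nu:=\frac1\la\Bigl(\frac{\psi_+'}{\psi_+}-\frac{\psi_-'}{\psi_-}\Bigr),\qquad
    H(x,\la):=\int_0^x\nu(\xi,\la)\,d\xi .
\]
Then $\gamma(x)=\gamma(0)e^{\la H(x,\la)}$ and $\Im\nu>0$. In particular, $H(x,\cdot)$ and $H(1,\cdot)-H(x,\cdot)$ are Herglotz functions. For the given pair and real $t$, we have $j_{\psi_\pm}=\pm1$, whence
\begin{equation}\label{eq:Imnu}
    |\psi_\pm\psi_\pm'|\ge|t|,\qquad \Im\nu=|\psi_+|^{-2}+|\psi_-|^{-2}.
\end{equation}

The plan is as follows. For real $t$, the point $H(x,t)$ moves along a curve determined by $M(t)$. Thus the functions $H(x,\cdot)$ solve a nonlinear Riemann--Hilbert problem that depends only on the data, and we show that a second equation cannot supply any further solutions. This is modelled on the families of disjoint solutions known for smooth problems~\cite{Sh,Fo}. Our curves depend on $t$ only measurably and degenerate near the resonances, so we need the following estimates. Set $\Lambda:=1+|\chi(t)|+t^{-2}$.

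\begin{lemma}\label{lem:est}
There are constants $C$, $R\ge2$, and $\eta\in(0,1]$ such that the following statements hold uniformly in $x\in[0,1]$.
\begin{enumerate}
\item[(a)] $|H(x,t)|\le C\Lambda^{1/2}\log(2\Lambda)$.
\item[(b)] On any set of $t$ where $|t|$ and $\Lambda$ are bounded, $\arg\nu(x,t)$ stays in a compact subset of $(0,\pi)$.
\item[(c)] If $t^2(\chi(t)+R)<\eta$, then $-\sgn t\,\Re\nu\ge3\Im\nu$.
\end{enumerate}
Moreover, given $\delta\in(0,1]$ and $L\ge1$, for all sufficiently large $|t|$:
\begin{enumerate}
\item[(d)] if $\chi(t)<-\delta$, then $\sgn t\,\Re\nu\le0$;
\item[(e)] if $-\delta\le\chi(t)\le L$, then $|\Re H(x,t)|\le C\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth function $a>0$ and a solution $y$, the energy $E=a|y|^2+|y'|^2/a$ satisfies
\begin{equation}\label{eq:E}
    |E'|\le a^{-1}\bigl(|a'|+|a^2-W|\bigr)E .
\end{equation}
Take first the constant $a=|t|\Lambda^{1/2}\ge1$, for which $\|W\|_{L_1}\le Ca^2$. Together with \eqref{eq:Imnu}, this gives
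\[
    \Lambda^{-1/2}e^{-Ca}\le|\psi_\pm|\le e^{Ca},\qquad |\psi_\pm'|\le ae^{Ca}.
\]
These bounds prove (b), and also (a) for $\Re H$. The argument of $\psi_\pm$ is monotone. If it changes by $\pi$ over an interval $\Delta$, then a real solution vanishes at both ends of $\Delta$, and Lyapunov's inequality gives $|\Delta|\int_\Delta|W|\ge4$. So $m$ disjoint such intervals force $4m^2\le\|W\|_{L_1}$. Thus $|t\Im H|\le Ca$, and (a) follows.

For (e), choose a smooth $a_0>0$ with $C_0^{-1}\le a_0^2\le C_0$ and $\|w(\cdot,\infty)-a_0^2\|_{L_1}\le\delta/L$, and take $a=|t|(\chi+2\delta)^{1/2}a_0$. Then $a\ge|t|(\delta/C_0)^{1/2}$ and $\|a^2-W\|_{L_1}\le C\delta t^2+C_L|t|$. By \eqref{eq:E} and \eqref{eq:Imnu}, $\bigl|\log|\psi_\pm|\bigr|\le C\sqrt\delta\,|t|+C_{\delta,L}$, which proves~(e).

For (c) and (d), put $u_\pm:=\mp\Re(\psi_\pm'/\psi_\pm)$, so that $-t\Re\nu=u_++u_-$. The Riccati equation yields
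\[
    u_-'\ge-W-u_-^2,\qquad u_-(0)=1,
\]
and likewise for $u_+$ in the variable $1-x$. Choose $t_0\le\frac1{12}$ and $\eta$ so small that $f:=C_0\eta+t_0b_0$ has $\|f\|_{L_1}\le\frac1{10}$. In case (c) with $|t|\le t_0$, we have $W\le f$, and so $(1/u_-)'\le1+16f$ as long as $u_-\ge\frac14$. It follows that $u_\pm\ge\frac14$ on $[0,1]$. Then $|\psi_\pm|\ge1$, $\Im\nu\le2$, and $u_++u_-\ge6|t|$, as required.

Next suppose that $W\le-2\kappa^2-2\beta^2+f$, where $f\ge0$ and $\|f\|_{L_1}\le\beta\le\kappa$. Then $\hat u:=u_-+\int_0^xf$ satisfies $\hat u'\ge2\kappa^2-2\hat u^2$, so that $u_-\ge\kappa\tanh(2\kappa x)-\beta$. Integration gives $|\psi_-|^2\ge\frac12$. Arguing in the same way for $\psi_+$, we get
\begin{equation}\label{eq:ev}
    \Im\nu\le4,\qquad u_++u_-\ge\kappa\tanh\kappa-2\beta .
\end{equation}
In case (c) with $|t|>t_0$ and $R$ large, $W\le-Rt^2/(2C_0)+|t|b_0$. We may then take $\beta=|t|\|b_0\|_{L_1}$, and $\kappa/|t|$ as large as we please by increasing~$R$. So \eqref{eq:ev} gives~(c).

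In case (d), let $\eps^2=\delta/(40C_0)$ and write $b_0\le B+b_1$ with a constant $B$, $b_1\ge0$, and $\|b_1\|_{L_1}\le\eps$. For large $|t|$ we may take $f=|t|b_1$, $\beta=\eps|t|$, and $\kappa=3\beta$. Then \eqref{eq:ev} gives $u_++u_-\ge0$.
\end{proof}

Now let $(\tilde p,\tilde\mu)\in\cP$ be any pair with the same Weyl matrix, and mark its objects with a tilde. By Remark~\ref{rem:op}, $\tilde\psi_\pm=\psi_\pm$ outside $(0,1)$. Therefore $\la(\tilde H(1,\la)-H(1,\la))$ is a constant in $2\pi i\mathbb Z$. For a Herglotz function $g$, the limit of $\la g(\la)$ as $\la=i\eps\to0$ is real. Hence the constant is zero, i.e., $\tilde H(1,\cdot)=H(1,\cdot)$.

\begin{lemma}\label{lem:curve}
Fix $\xi\in[0,1]$. For almost every $t$ there is $X(t)\in[0,1]$ such that $\tilde H(\xi,t)=H(X(t),t)$.
\end{lemma}

\begin{proof}
For almost every $t$, the value $\tilde H(\xi,t)$ is finite and $0\le\Im\tilde H(\xi,t)\le\Im H(1,t)$. Choose $X$ with $\Im H(X,t)=\Im\tilde H(\xi,t)$. Then $\gamma(X,t)$ and $\tilde\gamma(\xi,t)$ lie on the same open ray from the origin, and it suffices to show that they coincide.

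Let $Q(\zeta)$ be the current of $\psi_+-\zeta\psi_-$ at $\la=t$. It equals $1-|\zeta|^2$ plus a real-linear function of $\zeta$, and so has exactly one zero on each such ray. We have $Q(\gamma(X,t))=0$, since the corresponding solution vanishes at~$X$.

For $\la\in\bC_+$, the solution $\tilde\psi_+-\tilde\gamma(\xi)\tilde\psi_-$ vanishes at~$\xi$. By Lemma~\ref{lem:cur}, its current is nonnegative at $0-$ and nonpositive at $1+$. Outside $(0,1)$ it coincides with $\psi_+-\tilde\gamma(\xi)\psi_-$. As $\la\to t$, both values of the current thus tend to $Q(\tilde\gamma(\xi,t))$, which must be zero.
\end{proof}

To compensate for the growth and rotation of these curves, we introduce
\[
    \Phi_c:=1+(\chi+R)^{3/4}+(\chi+R-\eta\la^{-2})^{3/4}+c\,\chi^{1/2},\qquad 0\le c\le1,
\]
with principal branches, and write $\Phi:=\Phi_0$. Each of the three bases becomes a nonzero Herglotz function on multiplication by~$\la$. So all terms of $\Phi_c$ are analytic, with arguments between $-\frac34\arg\la$ and $\frac34(\pi-\arg\la)$. Consequently
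\begin{equation}\label{eq:Phi}
    |\Phi_c|\ge C^{-1}(1+|\chi|+|\la|^{-2})^{3/4},
\end{equation}
and $\Phi_c/\Phi\to1$ uniformly as $c\to0$. On the real line, $\sgn t\,\arg\Phi_c(t)\in[0,\frac34\pi]$, and $\Phi(t)>0$ unless $t^2(\chi(t)+R)<\eta$. Lemma~\ref{lem:est}(c) therefore shows that
\begin{equation}\label{eq:pos}
    \Im\bigl(\nu(x,t)/\Phi(t)\bigr)>0\qquad\text{for all $x$ and almost all $t$.}
\end{equation}

\begin{lemma}\label{lem:slide}
For $x,\xi\in[0,1]$, set $Y:=(H(x,\cdot)-\tilde H(\xi,\cdot))/\Phi$. Then $Y$ is bounded, and if $Y(i)$ is real, then $Y\equiv0$.
\end{lemma}

\begin{proof}
Put $Y_c:=Y\Phi/\Phi_c$. By Lemmas~\ref{lem:curve} and~\ref{lem:est}(a) and by~\eqref{eq:Phi},
\begin{equation}\label{eq:Y}
    Y_c(t)=\int_{X(t)}^x\frac{\nu(x',t)}{\Phi_c(t)}\,dx',\qquad
    |Y_c(t)|\le C\Lambda^{-1/4}\log(2\Lambda)
\end{equation}
a.e. Herglotz functions belong to the Smirnov class, and a function of that class with bounded boundary values is bounded \cite[Ch.~II]{Ga}. So the $Y_c$ are uniformly bounded in~$\bC_+$.

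Fix $\eps>0$. We claim that for each small $c>0$ there is $C_1$ such that
\begin{equation}\label{eq:cone}
    |\Re Y_c(t)|\le\eps+C_1|\Im Y_c(t)|\qquad\text{a.e.}
\end{equation}
By \eqref{eq:Y}, this holds on every set of $t$ on which $\arg(\nu/\Phi_c)$ stays in a compact subset of $(0,\pi)$. Choose $L$ so that $|Y_c(t)|\le\eps$ for $\Lambda>L$. Then choose $\delta$ with $4C\sqrt\delta\le\eps$, where $C$ is the constant of Lemma~\ref{lem:est}, and $T\ge1$ so that (d) and (e) hold for $|t|>T$. Let $\Lambda\le L$ and $t>0$; the case $t<0$ is the same after replacing $\nu$ by $-\bar\nu$ and $\Phi_c$ by $\bar\Phi_c$. There are three cases.
\begin{enumerate}
\item $t\le T$. By (b) and (c), $\arg(\nu/\Phi)$ stays in a compact subset of $(0,\pi)$. So does $\arg(\nu/\Phi_c)$ for small~$c$.
\item $t>T$ and $\chi\ge-\delta$. Then $\Phi\ge1$, and (e) gives $|\Re Y|\le\eps/2$. Hence $|\Re Y_c|\le\eps$ for small~$c$.
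\item $t>T$ and $\chi<-\delta$. By (c) and (d), $\arg(\nu/\Phi)\ge\pi/8$, so $\arg(\nu/\Phi_c)\ge\pi/16$ for small~$c$. Also $\Im\Phi_c\ge c\sqrt\delta$ and $|\Phi_c|\le C_L$. Thus $\arg\Phi_c$ is bounded away from $0$, and $\arg(\nu/\Phi_c)$ from~$\pi$.
\end{enumerate}
This proves~\eqref{eq:cone}.

The boundary values of $Y_c$ thus lie in a compact set that is star-shaped about the origin and contains no real $v$ with $|v|>\eps$. Such a set has connected complement, and so is polynomially convex by Runge's theorem. The maximum principle for polynomials in $Y_c$ shows that it contains $Y_c(\bC_+)$.

Let $c\to0$ and then $\eps\to0$. By Hurwitz's theorem, for each real $v\ne0$ either $Y$ omits $v$ or $Y\equiv v$. The latter is impossible, since by \eqref{eq:pos} and \eqref{eq:Y} the boundary values of $Y$ are zero or non-real. If now $Y(i)$ is real, then $Y(i)=0$ and $Y(\bC_+)$ is not a neighbourhood of zero. By the open mapping theorem, $Y\equiv0$.
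\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}\,\textup{(i)}]
Fix $x\in[0,1]$ and let $\xi$ slide from $0$ to~$1$. For $\xi=0$ we have $Y=H(x,\cdot)/\Phi$, and $\Im Y(i)\ge0$ by \eqref{eq:pos} and the Poisson formula. For $\xi=1$ we have $Y=(H(x,\cdot)-H(1,\cdot))/\Phi$, and $\Im Y(i)\le0$. So $Y(i)$ is real for some~$\xi$. By Lemma~\ref{lem:slide}, $\tilde H(\xi,\cdot)=H(x,\cdot)$, and hence $\tilde\gamma(\xi,\cdot)=\gamma(x,\cdot)$.

To identify $\xi$, let $\la=i\eps\to0$. Then $-\la k(\la,t)$ tends boundedly to the indicator of $\{t=0\}$. By \eqref{eq:Vol}, the solutions of the two equations tend to those of $y''=0$ and of $y''=\tilde\mu(\cdot,\{0\})y$, respectively. The limiting solutions that equal $1$ for $x<0$ have the same derivative at $1+$, which forces $\tilde\mu(\cdot,\{0\})=0$. Thus both $\gamma$ and $\tilde\gamma$ tend to the strictly monotone function $(2-x)/(1+x)$, and $\xi=x$.

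We have shown that $\tilde\gamma=\gamma$ on $[0,1]$. Since $\gamma'\psi_-^2$ is the Wronskian of $\psi_\pm$, which is nonzero and the same for both equations, we get $\tilde\psi_-^2=\psi_-^2$. Therefore $\tilde\psi_-=\psi_-$ on~$\bR$. As $\psi_-$ has no zeros on $[0,1]$, equation \eqref{eq:main} gives $\tilde N=N$. Uniqueness of the Herglotz representation yields $(\tilde p,\tilde\mu)=(p,\mu)$.
\end{proof}

\section{Reconstruction algorithm and some comments}\label{sec:alg}

Sections~\ref{sec:lad} and~\ref{sec:ex} amount to the following procedure for an admissible~$M$:
\begin{enumerate}
\item pass to a matrix $M^\eps$ with bounded off-diagonal entry (Lemma~\ref{lem:abs});
\item replace this entry by a product \eqref{eq:prod} (Lemma~\ref{lem:good}), and adjust the diagonal (Lemma~\ref{lem:TV});
\item build a ladder by alternately removing point terms and empty intervals (Proposition~\ref{pro:lad});
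\item refine the approximations along a diagonal sequence and take a limit point of the ladders (Lemma~\ref{lem:cl}).
\end{enumerate}
Under the assumptions of Theorem~\ref{thm:un}(i) the limit point is unique, so that the ladders converge to the true coefficients. The same reasoning gives stability: every sequence in $\cP$ whose Weyl matrices tend to $M$ converges to $(p,\mu)$.

We close with three comments on Theorem~\ref{thm:un}. First, the non-uniqueness in (ii) is not merely an effect of point masses. Take the damped string $N=\la+i$ and stretch the coordinate as in a perfectly matched layer~\cite{CW}:
\[
    \phi(x)=x+\eps\,i\la(1-i\la)^{-3}f(x),\qquad 0\ne f\in C_0^\infty(0,1).
\]
If $y$ is a solution, continued analytically from $(0,1)$, then $(\phi')^{-1/2}y(\phi)$ solves \eqref{eq:main} with
\[
    \tilde N=(\la+i)\phi'^2+\frac1{2\la}\Bigl(\frac{\phi'''}{\phi'}-\frac32\frac{\phi''^2}{\phi'^2}\Bigr)=\la+i+O(\eps),
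\]
uniformly in $\bC_+$. For small $\eps$ this is a different smooth passive coefficient with the same Weyl matrix.

Second, losslessness alone does not give uniqueness. Consider $N=\la+(2\pi-\la)^{-1}\delta_{3/4}$, a uniform string with one oscillator. For its restriction to $[\frac14,1]$, the entry $M_{11}$ has a pole at $\la=2\pi$, while $M_{12}$ is regular there. As in the proof of part (ii), this pole can be split off and placed at $x=\frac14$, which gives a second equation with the same data. Assumption (B) excludes this by requiring each resonance to be present throughout the medium.

Finally, the Lipschitz dependence of $w$ on $t$ enters through \eqref{eq:W} and Lemma~\ref{lem:est}. We do not know whether Theorem~\ref{thm:un}(i) remains true for all measurable $w$ lying between two positive constants.

\begin{thebibliography}{99}

\bibitem{BG} N.~P. Bondarenko and A.~V. Gaidel, Solvability and stability of the inverse problem for the quadratic differential pencil, \emph{Mathematics} 9 (2021), 2617.

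\bibitem{dB} L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{BMNW} B.~M. Brown, M.~Marletta, S.~Naboko, and I.~Wood, Detectable subspaces and inverse problems for Hain--L\"ust-type operators, \emph{Math. Nachr.} 289 (2016), 2108--2132.

\bibitem{BY} S.~A. Buterin and V.~A. Yurko, Inverse problems for second-order differential pencils with Dirichlet boundary conditions, \emph{J. Inverse Ill-Posed Probl.} 20 (2012), 855--881.

\bibitem{CWM} M.~Cassier, A.~Welters, and G.~W. Milton, Analyticity of the Dirichlet-to-Neumann map for the time-harmonic Maxwell's equations, arXiv:1512.05838.

\bibitem{CW} W.~C. Chew and W.~H. Weedon, A 3D perfectly matched medium from modified Maxwell's equations with stretched coordinates, \emph{Microw. Opt. Technol. Lett.} 7 (1994), 599--604.

\bibitem{EK} J.~Eckhardt and A.~Kostenko, The inverse spectral problem for indefinite strings, \emph{Invent. Math.} 204 (2016), 939--977.

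\bibitem{FS} A.~Figotin and J.~H. Schenker, Spectral theory of time dispersive and dissipative systems, \emph{J. Stat. Phys.} 118 (2005), 199--263.

\bibitem{Fo} F.~Forstneri\v c, Polynomial hulls of sets fibered over the circle, \emph{Indiana Univ. Math. J.} 37 (1988), 869--889.

\bibitem{Fu} T.~Fujisawa, Realizability theorem for mid-series or mid-shunt low-pass ladders without mutual induction, \emph{IRE Trans. Circuit Theory} 2 (1955), 320--325.

\bibitem{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GG} M.~G. Gasymov and G.~Sh. Guseinov, Determination of a diffusion operator from spectral data, \emph{Akad. Nauk Azerbaidzhan. SSR Dokl.} 37 (1981), no.~2, 19--23.

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} 218 (2000), 61--138.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

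\bibitem{HP} R.~Hryniv and N.~Pronska, Inverse spectral problems for energy-dependent Sturm--Liouville equations, \emph{Inverse Problems} 28 (2012), 085008.

\bibitem{JJ} M.~Jaulent and C.~Jean, The inverse $s$-wave scattering problem for a class of potentials depending on energy, \emph{Comm. Math. Phys.} 28 (1972), 177--220.

\bibitem{KK} I.~S. Kac and M.~G. Krein, On the spectral functions of the string, \emph{Amer. Math. Soc. Transl. Ser.~2} 103 (1974), 19--102.

\bibitem{Ro} K.~N. Rozanov, Ultimate thickness to bandwidth ratio of radar absorbers, \emph{IEEE Trans. Antennas Propag.} 48 (2000), 1230--1234.

\bibitem{Sa} A.~Sakhnovich, Construction of the solution of the inverse spectral problem for a system depending rationally on the spectral parameter, Borg--Marchenko-type theorem, and sine-Gordon equation, arXiv:1001.2409.

\bibitem{Sh} A.~I. Shnirelman, The degree of a quasi-ruled mapping and a nonlinear Hilbert problem, \emph{Math. USSR-Sb.} 18 (1972), 373--396.

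\bibitem{SH} J.~Skaar and M.~W. Haakestad, Inverse scattering of dispersive stratified structures, \emph{J. Opt. Soc. Amer. B} 29 (2012), 2438--2445.

\end{thebibliography}

\end{document}
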